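# An exact ray criterion for stochastic completeness, and the sharp escape rate under a volume bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folz proved Grigor'yan's volume test for stochastic completeness of weighted graphs. We improve both its hypothesis and its conclusion. First, we replace the growth of balls by a divergence condition along individual rays. On graphs this strictly contains the recent capacity tests, and it is necessary and sufficient for stochastic completeness to survive splitting vertices and lowering weights. Second, we determine the fastest escape rate compatible with a given volume bound, including the exact constant. The second result holds for regular Dirichlet forms without killing.

## 1. Introduction

A *weighted graph* $(X,b,m)$ consists of a countable set $X$, a measure $m:X\to(0,\infty)$, and symmetric weights $b\ge0$ with $b(x,x)=0$ and $\sum_y b(x,y)<\infty$. Its edge set $E$ consists of the unordered pairs with $b>0$. The associated walk $(Y_t)$ jumps from $x$ to $y$ at rate $b(x,y)/m(x)$. The graph is *stochastically complete* if the lifetime $\zeta$ is almost surely infinite.

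For $e=\{x,y\}$ put $|\nabla u|(e)=|u(x)-u(y)|$. Let $\mathcal E(u)=\sum_e b|\nabla u|^2$, and let $\mathcal F$ be the closure of the finitely supported functions in the norm $(\mathcal E(u)+\|u\|_{\ell^2(m)}^2)^{1/2}$. Edge lengths $\sigma:E\to[0,\infty)$ are *adapted* if
$$\sum_y b(x,y)\sigma(x,y)^2\le m(x)\qquad(x\in X).$$

### 1.1 Previous results

Folz [F] proved the graph analogue of Grigor'yan's test [G]. For counting measure and an adapted metric with bounded jumps, the condition $\int^\infty r\,dr/\log m(B_r)=\infty$ implies stochastic completeness. Huang [H] gave analytic proofs. Huang, Keller and Schmidt [HKS] allowed any measure and any adapted pseudometric with finite balls.

Gu, Hao, Huang and Sun [GHHS] replaced volume by capacity. Ding, Huang, Liu and Zhou [DHLZ] extended that result to regular Dirichlet forms. On graphs, the strongest of these tests is [DHLZ, Theorem 4.2], whose hypotheses include the following.

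**(Cap)** There are $\rho:X\to[0,\infty)$ and $M>0$ with $\sum_y b(x,y)\,(1\wedge|\rho(x)-\rho(y)|^2)\le Mm(x)$ and
$$\int^\infty\frac{r\,dr}{\log(e+\operatorname{Cap}(r))}=\infty,$$
where
$$\operatorname{Cap}(r)=\inf\Big\{\sum_{e:\,|\nabla\rho|(e)\le1}b|\nabla u|^2:\ u\in\mathcal F,\ u\ge1\text{ on }\{\rho\le r\}\Big\}.$$
The volume hypotheses above imply (Cap) by a cutoff argument.

There are also quantitative versions. Hsu and Qin [HQ] treated manifolds, and Huang and Shiozawa [HS] treated locally finite graphs with $\inf m>0$. They showed that the distance from the starting point is eventually at most $C\psi^{-1}(Ct)$, where
$$\psi(R)=\int^R\frac{r\,dr}{\log m(B_r)+\log\log r}$$
and the constant $C$ is not sharp. Virág [V] obtained sharp hitting-time bounds for discrete-time walks in the combinatorial distance, and deduced escape rates for exponential and polynomial growth.

### 1.2 The ray criterion

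A *ray* is an infinite self-avoiding path $\gamma=(x_0,x_1,\dots)$, with edges $e_n=\{x_{n-1},x_n\}$. For $\omega:E\to[0,\infty)$ write $\|\omega\|^2=\sum_e b(e)\omega(e)^2$. Along a ray put
$$\sigma_n=\sigma(e_n),\qquad \omega_n=\omega(e_n),\qquad s_n=\sum_{k\le n}\sigma_k,\qquad w_n=\sum_{k\ge n}\omega_k,$$
and, with $1/0=\infty$ and $1/\infty=0$,
$$I_\omega(\gamma)=\sum_n\omega_n+\sum_n\sigma_n^2+\sum_n\frac{s_n^2-s_{n-1}^2}{\log(e+1/w_n)} .$$

A weighted graph $(X',b',m')$ is a *splitting* of $(X,b,m,\sigma)$ if there is a map $\pi:X'\to X$ with finite fibres, sending edges to edges, such that $\sigma\circ\pi$ is adapted to $(b',m')$ and
$$\sum_{\pi(e')=e}b'(e')\le b(e),\qquad m'(\pi^{-1}x)\le m(x).$$
The graph is a splitting of itself.

**Theorem A.** *Let $\sigma$ be adapted to a weighted graph $(X,b,m)$. The following are equivalent.*

* **(Ray)** *There is $\omega$ with $\|\omega\|<\infty$ such that $I_\omega(\gamma)=\infty$ for every ray $\gamma$.*
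* **(Split)** *Every splitting of $(X,b,m,\sigma)$ is stochastically complete.*

*In particular, (Ray) implies stochastic completeness. Moreover, (Cap) implies (Ray) for a suitable $\sigma$. There is a tree with $m\equiv1$ and degrees at most $3$ that satisfies (Ray) but fails (Cap) for every $\rho$.*

Neither local finiteness nor metric completeness is assumed. Keeping only the first sum in $I_\omega$ gives the classical extremal-length test for recurrence, which goes back to Duffin [D].

(Ray) is not necessary for stochastic completeness of the graph alone. By Theorem A, however, every sufficient condition that is inherited by splittings is a special case of it. Upper bounds on volumes or capacities of finite sublevel sets are inherited in this way.

Here is a concrete consequence. Folz's theorem is the radial case $\psi(x)=2\log(e+m\{\rho\le\rho(x)\})$.

**Corollary (directional volume test).** *Let $\sigma$ be adapted, and let $\psi:X\to[1,\infty)$ satisfy $\sum e^{-\psi}m<\infty$. If every ray satisfies*
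$$\sum_n\frac{s_n\sigma_n}{\max_{k<n}\psi(x_k)}=\infty,$$
*then the graph is stochastically complete.*

### 1.3 The sharp escape rate

Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form on $L^2(X,m)$ with no killing measure, and let $(Y_t)$ be its Hunt process. Call a continuous $\rho:X\to[0,\infty)$ *intrinsic* if, for all $R>0$, the function $\rho_R=(R-\rho)_+$ lies in $\mathcal F$ and
$$2\mathcal E(\rho_R,\varphi\rho_R)-\mathcal E(\rho_R^2,\varphi)\le\int\varphi\,dm\qquad(0\le\varphi\in\mathcal F\cap L^\infty).\tag{1}$$
On a graph this holds if $|\nabla\rho|$ is adapted and $\rho$ has finite sublevel sets. On a complete manifold with generator $\frac12\Delta$ it holds for the distance to a point.

We say that *jumps are bounded* if the jump measure is carried by $\{|\rho(x)-\rho(y)|\le s_*\}$ for some $s_*>0$. Let $\tau_R\le\zeta$ be the exit time from $\{\rho<R\}$.

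Let $f:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. Let $h_R$ be the largest convex function on $[0,R]$ with $h_R(0)=0$ and $h_R\le f$. Define
$$T_f(R)=2\int_0^R\frac{dr}{h_R'(r)} .$$

**Theorem B.** *Let $\rho$ be intrinsic, let $m\{\rho\le r\}\le e^{f(r)}$ for all $r$, and let $\int^\infty r\,dr/f(r)=\infty$. Assume one of the following:*

* *(a) jumps are bounded and $f(r)/\log\log r\to\infty$;*
* *(b) $\log f(r)/\log\log r\to\infty$, with no condition on the jumps.*

*Then for $m$-almost every starting point, almost surely,*
$$\liminf_{R\to\infty}\frac{\tau_R}{T_f(R)}\ge1.\tag{2}$$
*In particular $\zeta=\infty$, and*
$$\int_0^{\rho(Y_t)}\frac{r\,dr}{f(r)}\le(1+o(1))\,t\qquad(t\to\infty).\tag{3}$$
*For every such $f$ there is a birth–death chain with bounded jumps that satisfies the hypotheses and gives equality in (2) almost surely.*

For concave $f$ one has $T_f(R)=2R^2/f(R)$. For convex superlinear $f$ one has $T_f(R)=2\int^R dr/f'+O(1)$. This gives the following bounds, all with optimal constants.

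| Volume bound for large $r$ | Almost sure bound, up to a factor $1+o(1)$ |
|---|---|
| $Cr^N$ (bounded jumps) | $\rho(Y_t)\le\frac12\sqrt{Nt\log t}$ |
| $Ce^{cr^\kappa}$, $0<\kappa\le1$ | $\rho(Y_t)^{2-\kappa}\le ct/2$ |
| $Ce^{cr^\kappa}$, $1<\kappa<2$ | $\rho(Y_t)^{2-\kappa}\le\kappa(2-\kappa)ct/2$ |
| $Ce^{cr^2}$ | $\log\rho(Y_t)\le ct$ |
| $Ce^{cr^2\log r}$ | $\log\log\rho(Y_t)\le ct$ |

We will use an elementary fact: if $\phi\ge1$ is nondecreasing, then
$$\int^\infty\frac{r\,dr}{\phi(r)}=\infty\quad\Longrightarrow\quad\int^\infty\frac{r\,dr}{r+\phi(r)}=\infty.\tag{4}$$
Indeed, either $\phi(r)\ge r$ eventually, or the second integral over $[r/2,r]$ is at least $r/8$ for arbitrarily large $r$.

By (4), an $f$ satisfying (b) exists whenever Grigor'yan's integral diverges. So Theorem B also contains Folz's theorem. It does not give the constant in the iterated-logarithm regime $f\asymp\log\log r$.

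*Remark.* If the total weight at combinatorial distance $n$ is $O(n^p)$ for all $n$, the first row gives the constant $\frac12\sqrt{p+1}$. This improves the constant $\frac12\sqrt{p+2}$ in the law of the single logarithm of [V]. The arXiv version of [V] states that the latter is optimal, which is incompatible with Theorem B. The sharp finite-graph results of [V] constrain only the weight of the target set and are unaffected.

**Sources of ideas.** Decomposing the resolvent current into paths and applying a Hardy-type inequality along them comes from [GHHS]; related flows appear in [V]. Our converse is modelled on the duality between modulus and measures on paths (see [ADS]). The argument in §4.1 that functions vanish along rays is the standard Fuglede argument. Testing the resolvent equation with functions of the logarithm of the resolvent also occurs in [DHLZ].

## 2. A lemma on sequences

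A *profile* is a sequence $1=g_0>g_1>\dots>0$. For a ray $\gamma$ and a profile $g$, put
$$A_\omega(\gamma,g)=\sum_{n\ge1}\frac{\omega_n^2+\sigma_n^2g_{n-1}}{g_{n-1}-g_n}.$$
Finiteness of this sum is unaffected by multiplying $g$ by a positive constant.

**Lemma 1.** *$I_\omega(\gamma)<\infty$ if and only if $A_\omega(\gamma,g)<\infty$ for some profile $g$.*

*Proof.* Suppose $A_\omega(\gamma,g)\le A<\infty$. Cauchy–Schwarz gives $w_n^2\le Ag_{n-1}$. With $\delta_n=1-g_n/g_{n-1}\in(0,1)$ we have $\sum\sigma_n^2/\delta_n\le A$. Hence the first two sums in $I_\omega$ are finite.

Let $H_n=\delta_1+\dots+\delta_n$. Since $\log(1/g_{n-1})\ge H_{n-1}\ge H_n-1$, there is $c>0$ with $\log(e+1/w_n)\ge cH_n$. Let $S$ be piecewise linear with $S(0)=0$ and $S(H_n)=s_n$. Then $\int S'^2\le A$. By Cauchy–Schwarz and Hardy's inequality,
$$\sum_n\frac{s_n^2-s_{n-1}^2}{H_n}\le\int\frac{2S(u)S'(u)}u\,du\le4A.$$
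Thus $I_\omega(\gamma)<\infty$.

Conversely, suppose $I_\omega(\gamma)<\infty$. We may assume that all $\omega_n>0$. Indeed, we can replace $w_n$ by $w_n+t_n$, where $t_n$ decreases strictly to $0$ so fast that $I_\omega$ stays finite, and this only increases $A_\omega$.

Now $\phi_n=\log(e+1/w_n)$ is finite and increases to infinity. For $k\ge0$ let
$$N_k=\{n:2^k\le\phi_n<2^{k+1}\},\qquad \ell_k=\sum_{n\in N_k}\sigma_n.$$
Each $N_k$ is a finite interval, so $\ell_k^2\le\sum_{n\in N_k}(s_n^2-s_{n-1}^2)$. Therefore $\sum2^{-k}\ell_k^2<\infty$.

For $n\in N_k$ put $\eta_n=2^{k-2}\sigma_n/\ell_k$, with $\eta_n=0$ if $\sigma_n=0$. Then
$$\eta_1+\dots+\eta_n\le\phi_n/2,\qquad\sum_{\sigma_n>0}\frac{\sigma_n^2}{\eta_n}=4\sum_k2^{-k}\ell_k^2<\infty.$$
Define $g_n=e^{-(\eta_1+\dots+\eta_n)}\sqrt{w_{n+1}}$. Since $e^{-\phi_n/2}\ge c\sqrt{w_n}$ for some $c>0$,
$$g_{n-1}-g_n\ge c\sqrt{w_n}\,\big(\sqrt{w_n}-\sqrt{w_{n+1}}\big)\ge c\,\omega_n/2 .$$
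When $\sigma_n>0$ we also have
$$\frac{g_{n-1}}{g_{n-1}-g_n}\le\frac1{1-e^{-\eta_n}}\le1+\frac1{\eta_n}.$$
Hence $A_\omega(\gamma,g/g_0)<\infty$. ∎

## 3. Equivalence of (Ray) and (Split)

For the standard facts about resolvents and Green functions used here, see [KLW].

### 3.1 (Ray) implies (Split)

Let $\|\omega\|<\infty$, and suppose that the walk on a splitting $(X',b',m')$ explodes with positive probability from $o$. We find a ray with $I_\omega(\gamma)<\infty$.

The resolvent kernel $G(x)=m'(x)^{-1}\int_0^\infty e^{-t}\,\mathbb P_o(Y_t=x)\,dt$ is bounded and satisfies
$$\sum_y b'(x,y)(G(x)-G(y))+m'(x)G(x)=1_{\{o\}}(x),\qquad\sum Gm'=1-\mathbb E_oe^{-\zeta}<1.$$
Put $\theta(x,y)=b'(x,y)(G(x)-G(y))_+$. The first identity reads
$$q(x):=1_{\{o\}}(x)+\sum_y\theta(y,x)=m'(x)G(x)+\sum_y\theta(x,y).$$

Run a discrete-time chain $Z$ from $o$. At $x$ it moves to $y$ with probability $\theta(x,y)/q(x)$, and it is killed with probability $m'(x)G(x)/q(x)$. By induction on $N$, the expected number of visits to $x$ up to time $N$ is at most $q(x)$. So $Z$ uses the step $(x,y)$ at most $\theta(x,y)$ times on average, and it is killed with probability at most $\sum Gm'<1$.

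Writing $e_n'=\{Z_{n-1},Z_n\}$, we get
$$\mathbb E\sum_n\frac{\omega(\pi e'_n)^2+\sigma(\pi e'_n)^2G(Z_{n-1})}{G(Z_{n-1})-G(Z_n)}\le\|\omega\|^2+\sum Gm'<\infty .$$
Fix an infinite trajectory for which the sum is finite. It is self-avoiding, because $G$ decreases strictly along it. Its projection therefore visits each vertex of $X$ finitely often.

Erasing loops gives a ray $\gamma$ with edges $\pi e'_{n_1},\pi e'_{n_2},\dots$, where $n_1<n_2<\cdots$. Set $g_{j-1}=G(Z_{n_j-1})$. Then $g_{j-1}-g_j\ge G(Z_{n_j-1})-G(Z_{n_j})$, so $A_\omega(\gamma,g/g_0)<\infty$. By Lemma 1, $I_\omega(\gamma)<\infty$. ∎

### 3.2 (Split) implies (Ray)

Suppose (Ray) fails. By Lemma 1, for every $\omega$ with $\|\omega\|<\infty$, some pair $(\gamma,g)$ has $A_\omega(\gamma,g)<\infty$. We construct a splitting that is a locally finite tree with finite expected lifetime.

**Step 1: a compact family of rays.** Since $\sum_yb(x,y)<\infty$, there is a positive function $\psi_x$ on the edges at $x$ with finite sublevel sets and with $\sum b\psi_x$ as small as we wish. So we can arrange that $\omega_*(x,y)^2=\psi_x(x,y)+\psi_y(x,y)$ satisfies $\|\omega_*\|<\infty$.

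Put $c_e(\gamma,g)=1/(g_{n-1}-g_n)$ if $e=e_n$, and $c_e(\gamma,g)=0$ if $e$ is not on $\gamma$.

*Claim.* There are $o\in X$ and $C<\infty$ with the following property. For each $p:E\to[0,\infty)$ with $\sum bp\le1$, some pair $(\gamma,g)$ with $x_0=o$ satisfies
$$A_{\omega_*}(\gamma,g)+\sum_ep(e)c_e(\gamma,g)\le C.\tag{5}$$

Suppose not, and let $(o_j)_{j\ge1}$ list each vertex infinitely often. Choose $p_j$ so that the left side of (5) exceeds $4^j$ for all pairs starting at $o_j$. Put $\omega^2=\omega_*^2+\sum2^{-j}p_j$. Then $\|\omega\|<\infty$, and $A_\omega\ge2^j$ on pairs starting at $o_j$. Hence $A_\omega\equiv\infty$, a contradiction. This proves the claim.

Let $K=\{(\gamma,g):x_0=o,\ A_{\omega_*}(\gamma,g)\le C\}$. On $K$,
$$\omega_*(e_n)^2/C\le g_{n-1}-g_n\le1 .$$
Thus for each $n$ there are finitely many possible $(x_0,\dots,x_n)$. Consequently there are constants $\delta_n>0$ such that $g_{n-1}-g_n\ge\delta_n$ and $g_n\ge\delta_{n+1}$ on $K$. By Fatou's lemma, $K$ is compact in the product topology, which is metrizable. Each $c_e$ is lower semicontinuous on $K$.

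**Step 2: a measure on rays.** Let $E_0\subset E$ be finite. We claim that the convex hull of the vectors $(c_e/b(e))_{e\in E_0}$, taken over $K$, meets $(-\infty,2C)^{E_0}$. Otherwise, separation gives a probability vector $(\alpha_e)$ with $\sum\alpha_ec_e/b(e)\ge2C$ on $K$. This contradicts (5) with $p=\alpha/b$.

So some probability measure on $K$ gives $c_e$ mean at most $2Cb(e)$ for all $e\in E_0$. Let $E_0\uparrow E$ and take a weak subsequential limit $P$. By lower semicontinuity, $\int c_e\,dP\le2Cb(e)$ for all $e\in E$.

A ray visits each vertex at most once. Hence we can choose integers $N(x)$ so large that
$$K'=\{(\gamma,g)\in K: x_n\ne x\text{ for all }x\in X\text{ and all }n>N(x)\}$$
has $P(K')>0$. Put $\mu=(8C)^{-1}P|_{K'}$, so that $\int c_e\,d\mu\le b(e)/4$.

**Step 3: the tree.** Put $\hat g_0=1$. For $n\ge1$ let $\hat g_n$ be $g_n$ rounded up to a multiple of $\frac12\min(\delta_n,\delta_{n+1})$. Then
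$$\hat g_n\le2g_n,\qquad\hat g_{n-1}-\hat g_n\ge\tfrac12(g_{n-1}-g_n).\tag{6}$$

Let $X'$ consist of the initial segments $v=(x_0,\hat g_0;\dots;x_n,\hat g_n)$ that occur with mass $\mu[v]>0$. Join each $v$ other than the root $o'$ to its predecessor $v^-$. This gives a tree with finite levels. Define
$$\pi(v)=x_n,\qquad U(v)=\hat g_n\in(0,1],\qquad b'(v^-,v)=\frac{\mu[v]}{U(v^-)-U(v)}.$$
The fibres of $\pi$ are finite by the definition of $K'$. By (6),
$$\sum_{\pi e'=e}b'(e')\le2\int c_e\,d\mu\le b(e)/2.$$
Put
$$m'(v)=\varepsilon(v)+\sum_ub'(v,u)\,\sigma(\pi v,\pi u)^2,$$
where $\varepsilon>0$ is summable and $\varepsilon(\pi^{-1}x)\le m(x)/2$. Then $(X',b',m')$ is a splitting. By (6) again,
$$\sum Um'\le\sum\varepsilon+2\int\sum_n\frac{\sigma_n^2\,\hat g_{n-1}}{\hat g_{n-1}-\hat g_n}\,d\mu\le\sum\varepsilon+8C\mu(K')<\infty.$$

The masses of the children of $v$ add up to $\mu[v]$, so
$$\sum_ub'(v,u)(U(v)-U(u))=\mu(K')\,1_{\{o'\}}(v).$$
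The Green function $G_0(o',\cdot)$ is the smallest nonnegative solution of this equation with right side $1_{\{o'\}}$. Therefore
$$\mathbb E_{o'}\zeta=\sum_vG_0(o',v)m'(v)\le\mu(K')^{-1}\sum Um'<\infty.$$
So (Split) fails. ∎

## 4. Comparison with earlier tests

Put $w(s)=w_n$ for $s_{n-1}<s\le s_n$. The last sum in $I_\omega$ then equals $\int_0^{s_\infty}2s\,ds/\log(e+1/w(s))$.

### 4.1 (Cap) implies (Ray)

Take $\sigma=M^{-1/2}(1\wedge|\nabla\rho|)$, and let $E_1$ be the set of edges with $|\nabla\rho|\le1$. Divergence of the integral forces $\operatorname{Cap}(r)<\infty$ for all $r$.

For $k\ge1$ choose $u_k\in\mathcal F$ with $u_k\ge1$ on $\{\rho\le2^k\}$ and $\sum_{E_1}b|\nabla u_k|^2\le1+\operatorname{Cap}(2^k)$. Choose finitely supported $u_{k,j}$ within $2^{-k-j}$ of $u_k$ in the norm of $\mathcal F$. Put
$$a_k=2^{-k}(1+\operatorname{Cap}(2^k))^{-1/2},\qquad\omega=1_{E_1}\Big(\sum_ka_k|\nabla u_k|+\sum_{k,j}|\nabla(u_k-u_{k,j})|\Big).$$
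Then $\|\omega\|<\infty$.

Suppose a ray has $\sum\omega_n+\sum\sigma_n^2<\infty$. Then $e_n\in E_1$ for all $n>N$, for some $N$. The variation of $u_k-u_{k,j}$ along $(x_n)_{n\ge N}$ is summable in $j$, and $u_{k,j}(x_N)\to u_k(x_N)$. So $u_{k,j}\to u_k$ uniformly on this tail, and therefore $u_k(x_n)\to0$ as $n\to\infty$.

It follows that $\rho(x_n)\to\infty$, and that $w_n\ge a_k$ whenever $n>N$ and $\rho(x_{n-1})\le2^k$. Also $\rho(x_n)\le\mathrm{const}+\sqrt M\,s_n$, so $s_n\to\infty$. Hence, for some $C$ and all large $s$,
$$\log(e+1/w(s))\le C\big(\log s+\log(e+\operatorname{Cap}(Cs))\big).$$
By (4), $I_\omega(\gamma)=\infty$. ∎

### 4.2 A tree satisfying (Ray) but not (Cap)

Start with the rooted binary tree, which has $2^j$ edges in generation $j\ge1$. Replace each edge of generation $j$ by a path of $4^j$ edges, called a *block*. A block is either *short*, with length $L=j^{-2}$, or *long*, with length $L=\sqrt j$. Give each of its edges $\sigma=L4^{-j}$ and $b=1/(3\sigma^2)$. With $m\equiv1$, the lengths $\sigma$ are adapted.

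Let $j_n=2^{2^n}$. For each $i\ge1$:

* a block of generation $j_{2i}$ is long if its ancestor in generation $i$ is a left edge;
* a block of generation $j_{2i+1}$ is long if that ancestor is a right edge.

All other blocks are short. Every ray crosses infinitely many long blocks.

*(Ray) holds.* Let $\omega=16^{-j}$ in generation $j$. Then $\|\omega\|^2\le\sum j^42^{-j}<\infty$. On a ray descending through generation $j$ we have $w_n\ge4^{-j-1}$. So each long block contributes at least $j/\log(e+4^{j+1})\ge c>0$ to $I_\omega$.

*(Cap) fails.* Any $\rho$ as in (Cap) satisfies $|\nabla\rho|\le\sqrt{3M}\,\sigma<1$ on all but finitely many edges. Given a large $J$, let $j_n\le J<j_{n+1}$, and choose a branch whose block of generation $j_n$ is short. Let $z$ be the end of its block of generation $J$. All long blocks before $z$ have generation at most $j_{n-1}\le\sqrt J$, so $\rho(z)\le CJ^{1/4}$.

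A descending ray from $z$ has resistance $\sum1/b\le\sum_{j>J}3j4^{-j}\le2^{-J}$. Every $u\in\mathcal F\subset\ell^2$ tends to $0$ along it. By Cauchy–Schwarz, $\operatorname{Cap}(CJ^{1/4})\ge2^J$. Thus $\log\operatorname{Cap}(r)\ge cr^4$ for large $r$, and the integral converges.

The same argument applies to the subtree below any vertex, so (Cap) fails on each such subtree as well. This completes the proof of Theorem A. ∎

### 4.3 Proof of the Corollary

Take $\omega(x,y)=\sigma(x,y)(e^{-\psi(x)/2}+e^{-\psi(y)/2})$. Then $\|\omega\|^2\le2\sum e^{-\psi}m<\infty$.

Along a ray, put $\Psi(s)=\max_{k<n}\psi(x_k)$ for $s_{n-1}<s\le s_n$. The hypothesis gives $s_n\to\infty$ and $\int^\infty s\,ds/\Psi(s)=\infty$. Since
$$w(s)\ge\int_s^{s+1}e^{-\Psi/2}\ge e^{-\Psi(s+1)/2},$$
we get $I_\omega(\gamma)=\infty$. ∎

## 5. Proof of Theorem B

### 5.1 A variational formula

Call $a:[0,\infty)\to[0,\infty)$ *$R$-admissible* if it is nonzero, nonincreasing, right-continuous, and zero on $[R,\infty)$. Put $Q(a)=\int_{(0,R]}f\,d(-a^2)$.

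**Lemma 2.** *$T_f(R)=\max_a 2(\int a)^2/Q(a)$, the maximum being over $R$-admissible $a$. Hence $T_f$ is nondecreasing, and $T_f(R)\ge\int_0^Rr\,dr/f(r)$.*

*Proof.* The function $h=h_R$ is continuous, satisfies $h'\ge1/R$ and $h(R)=f(R)$, and is affine on each interval where $h<f$. Integration by parts and Cauchy–Schwarz give
$$Q(a)\ge\int h\,d(-a^2)=\int_0^Ra^2h'\ge\frac{2(\int a)^2}{T_f(R)}.$$
Take $a=1/h'$ on $[0,R)$, using the right derivative. Then $d(-a^2)$ is carried by $\{h=f\}$, so both inequalities are equalities.

For the last assertion take $a(r)=\int_r^Rds/f(s)$ on $[0,R]$. Then $\int a=\int_0^Rr\,dr/f$ and $Q(a)=2\int a$. ∎

### 5.2 The exit-time estimate

**Proposition 3.** *Assume the hypotheses of Theorem B. Fix $\varepsilon\in(0,\frac14)$ and $r_0>0$, and let $\nu=1_{\{\rho\le r_0\}}$. There is $C$ such that, for all large $T$ and all $R$ with $T_f(R)\ge T$,*
$$\int\nu(x)\,\mathbb P_x\big(\tau_R\le(1-4\varepsilon)T\big)\,m(dx)\le C(\log T)^{-2}.$$

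*Proof.* Constants $C$ do not depend on $T$ or $R$.

**Step 0: standard facts.** Let $\mu_t(dx,dy)=t^{-1}P_t(x,dy)\,m(dx)$, a symmetric measure. Since there is no killing, [FOT, Lemmas 1.3.4 and 4.5.2] give
$$\mathcal E(u,u')=\lim_{t\downarrow0}\frac12\iint(u(x)-u(y))(u'(x)-u'(y))\,d\mu_t\qquad(u,u'\in\mathcal F).\tag{7}$$
Write $d=d(x,y)=|\rho_R(x)-\rho_R(y)|$. By (7), condition (1) says that
$$\lim_{t\downarrow0}\iint\varphi(x)\,d^2\,d\mu_t\le\int\varphi\,dm\qquad(0\le\varphi\in\mathcal F\cap L^\infty).\tag{8}$$

Put $L=(2/\varepsilon)\log\log T$, $\lambda=L/T$, and $D=\{\rho<R\}$. Let $\mathcal F_D$ be the Dirichlet space of the process killed on leaving $D$ [FOT, §4.4]. The function
$$v(x)=\lambda\,\mathbb E_x\int_0^{\tau_R}e^{-\lambda t}\nu(Y_t)\,dt$$
lies in $\mathcal F_D$, takes values in $[0,1]$, and vanishes off $D$. It satisfies
$$\mathcal E(v,\Psi)=\lambda\int(\nu-v)\Psi\,dm\quad(\Psi\in\mathcal F_D),\qquad\int(\nu-v)\,dm=\int\nu\,\mathbb E_xe^{-\lambda\tau_R}\,dm.\tag{9}$$
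In particular $\int v\,dm\le C$, and for $\theta>0$,
$$\mathcal E(v\wedge\theta)\le\mathcal E(v,v\wedge\theta)\le C\lambda\theta.\tag{10}$$

**Step 1: the test function.** By Lemma 2 there is an $R$-admissible $a_0$ with $\int a_0=T$ and $Q(a_0)\le2T$. Since $a_0(r)^2f(r)\le Q(a_0)$, we have $a_0\le\sqrt{2T}$, and hence $R\ge\sqrt{T/2}$.

Put $r_1=T^{1/4}$, so that $r_0<r_1<R$ for large $T$. Define
$$f_1=f(r_1),\qquad a(r)=a_0(r\vee r_1),\qquad F(r)=(1+\varepsilon)f(r\vee r_1),\qquad\alpha=a(0).$$
Then $0<\alpha^2\le2T/f_1$.

For $u\ge0$ let $\beta(u)=a(\min\{r:F(r)\ge u\})^2$. This function is bounded and vanishes for $u>F(R)$. Moreover,
$$\beta(u)\ge a(r)^2\ \text{ if }u\le F(r),\qquad\int_0^\infty\beta=\int F\,d(-a^2)\le2(1+\varepsilon)T.\tag{11}$$

With $\ell=-\log v\in[0,\infty]$, define
$$S(x)=2\int_{\rho(x)}^\infty a-\frac12\int_{\ell(x)}^\infty\beta,\qquad W=\exp(-e^{-\varepsilon}\lambda S_+).$$
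The two terms of $S$ are Lipschitz functions of $\rho_R$ and of $v$ respectively, each vanishing at $0$. So $1-W\in\mathcal F_D$ and $vW\in\mathcal F\cap L^\infty$.

On $\{\rho\le r_0\}$, for large $T$,
$$S\ge2(T-r_1\sqrt{2T})-(1+\varepsilon)T\ge(1-2\varepsilon)T,$$
and so $W\le e^{-(1-3\varepsilon)L}$ there. Taking $\Psi=1-W$ in (9) gives
$$\int\nu\,\mathbb E_xe^{-\lambda\tau_R}\,dm\le Ce^{-(1-3\varepsilon)L}+\frac1\lambda\mathcal E(v,1-W)-\int vW\,dm.\tag{12}$$

**Step 2: the energy term.** By (7) and symmetry,
$$\frac1\lambda\mathcal E(v,1-W)\le\limsup_{t\downarrow0}\iint_\Omega\Phi\,d\mu_t,\qquad\Phi=\frac{(v(x)-v(y))(W(y)-W(x))}\lambda,$$
where $\Omega=\{(x,y):v(x)>v(y),\ W(y)>W(x)\}$.

On $\Omega$ we have $x\in D$ and $\ell(x)<\ell(y)$, and
$$0<S(x)-S(y)=2\int_{\rho(x)}^{\rho(y)}a-\frac12\int_{\ell(x)}^{\ell(y)}\beta\le2a(\rho(x))\,d .$$
In particular $\rho(y)>\rho(x)$. Furthermore,
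$$z:=\log\frac{W(y)}{W(x)}\le e^{-\varepsilon}\lambda\,(S(x)-S(y))\le2\lambda\alpha d .$$
Put $s=\varepsilon/(2\lambda\alpha)$. We cover $\Omega$ by three sets.

*(i) Pairs with $d\le s$ and $\ell(x)+2\le F(\rho(x))$.* Let $\delta=\min(\ell(y)-\ell(x),2)$. By (11),
$$S(x)-S(y)\le2a(\rho(x))\,d-\tfrac12a(\rho(x))^2\delta\le2d^2/\delta.$$
Since $z\le\varepsilon$, it follows that
$$W(y)-W(x)\le e^\varepsilon zW(x)\le2\lambda d^2W(x)/\delta.$$
Also,
$$v(x)-v(y)=(v(x)+v(y))\tanh\frac{\ell(y)-\ell(x)}2\le\frac\delta2\,(v(x)+v(y)).$$
Hence $\Phi\le d^2\big(v(x)W(x)+v(y)W(y)\big)$. The set $\Omega$ is disjoint from its reflection. So by (8) these pairs contribute at most $\int vW\,dm$, which cancels the last term of (12).

*(ii) Pairs with $\ell(x)+2>F(\rho(x))$.* Since $W(y)-W(x)\le z$, we have $\Phi\le2\alpha\,d\,(v(x)-v(y))$.

Group these pairs by $k=\lfloor f(\rho(x)\vee r_1)\rfloor$. This takes finitely many values, all at least $\lfloor f_1\rfloor$. In group $k$,
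$$v(y)<v(x)<\theta_k:=e^{2-(1+\varepsilon)k}.$$
Choose a Lipschitz function $\varphi_k$ of $\rho$ with $1_{\{f(\rho)\le k+1\}}\le\varphi_k\le1_{\{f(\rho)\le k+2\}}$. Then $\varphi_k\in\mathcal F$, and the volume bound gives $\int\varphi_k\,dm\le e^{k+2}$.

By Cauchy–Schwarz, (7), (8) and (10), these pairs contribute at most
$$2\alpha\sum_{k\ge\lfloor f_1\rfloor}\mathcal E(v\wedge\theta_k)^{1/2}e^{(k+2)/2}\le C\alpha\sqrt\lambda\,e^{-\varepsilon f_1/2}\le C\sqrt L\,e^{-\varepsilon f_1/2}.$$

*(iii) Pairs with $d>s$.* Here $\Phi\le v(x)d^2/(\lambda s^2)$. By (8) the contribution is at most $C\lambda\alpha^2\le CL/f_1$.

If jumps are bounded, this contribution is zero for large $T$. To see this, note that $s\ge\varepsilon\sqrt T/(3L)>s_*+3$. Let $\chi_r=1\wedge\rho_{r+1}$. Each pair in this set has $\chi_k(x)(1-\chi_{k+s_*+1}(y))=1$ for some integer $1\le k\le R+1$. By (7) and the Beurling–Deny formula,
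$$\iint\chi_k(x)\big(1-\chi_{k+s_*+1}(y)\big)\,d\mu_t\longrightarrow\mathcal E(\chi_k,\chi_{k+s_*+1})=0 .$$
Since $\Phi\le1/\lambda$, the assertion follows.

**Step 3: conclusion.** By (12) and Markov's inequality, the quantity to be estimated is at most
$$C\big(e^{-\varepsilon L}+e^L\sqrt L\,e^{-\varepsilon f_1/2}+e^LL/f_1\big),$$
and the last term is absent in case (a). Here $e^{-\varepsilon L}=(\log T)^{-2}$ and $e^L=(\log T)^{2/\varepsilon}$.

In both cases $f_1/\log\log T\to\infty$, so the second term is $O((\log T)^{-2})$. In case (b), $f_1$ eventually exceeds every power of $\log T$, so the same holds for the third term. ∎

### 5.3 Proof of (2) and (3)

Let $T_k=(1+\varepsilon)^k$. Since $\tau_R$ is monotone in $R$, Proposition 3 shows that the event
$$\{\tau_R\le(1-4\varepsilon)T_k\text{ for some }R\text{ with }T_f(R)\ge T_k\}$$
has measure $O(k^{-2})$ under $\int\nu(x)\,\mathbb P_x(\cdot)\,m(dx)$.

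By Lemma 2, $T_f(R)\to\infty$. The Borel–Cantelli lemma therefore gives
$$\liminf_{R\to\infty}\frac{\tau_R}{T_f(R)}\ge\frac{1-4\varepsilon}{1+\varepsilon}$$
almost surely, for almost every starting point in $\{\rho\le r_0\}$. Letting $\varepsilon\downarrow0$ and $r_0\uparrow\infty$ along sequences proves (2).

Since $\tau_R\le\zeta$, we get $\zeta=\infty$. Finally, $\tau_R\le t$ for $R=\rho(Y_t)$, so (3) follows from (2) and Lemma 2. ∎

### 5.4 Sharpness for every $f$

We first construct a strictly increasing, locally absolutely continuous function $H<f$ with $H(0)=0$, and radii $R_k\uparrow\infty$, such that
$$2\int_0^{R_k}\frac{dr}{H'}\le(1+o(1))\,T_f(R_k).\tag{13}$$

Start with $R_1=0$. Suppose $H$ is defined on $[0,R_{k-1}]$, where $k\ge2$.

1. Choose $R_k'>R_{k-1}+1$ with $f(R_k')\ge kf(R_{k-1})$.
2. Extend $H$ linearly to $[R_{k-1},R_k']$, with a positive slope so small that $H(R_k')<f(R_{k-1})$.
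3. Choose $R_k>R_k'$ with $T_f(R_k)\ge k\int_0^{R_k'}dr/H'$.
4. On $[R_k',R_k]$ let $H'=(1-1/k)\,h_{R_k}'$.

On the last interval $H<f/k+(1-1/k)f=f$. The choice in step 3 gives (13).

Next choose a grid $0=y_0<y_1<\cdots$, tending to infinity and containing every $R_k$. Make it so fine that $\sigma_n=y_n-y_{n-1}$ and $\Delta_n=H(y_n)-H(y_{n-1})$ satisfy $\sum\sigma_n^2\le1$ and $\Delta_n\le1$. Put $V_n=e^{H(y_n)-1}$. On $\{0,1,2,\dots\}$ define
$$\rho(n)=y_n,\qquad b(n-1,n)=\frac{V_n-V_{n-1}}{2\sigma_n^2},\qquad m\{0,\dots,n\}=\frac{V_n+V_{n+1}}2 .$$
Then $\rho$ is intrinsic, its jumps are at most $1$, and $m\{0,\dots,n\}\le V_{n+1}\le e^{f(y_n)}$.

The mean passage time from $n-1$ to $n$ is
$$\frac{m\{0,\dots,n-1\}}{b(n-1,n)}=\sigma_n^2\coth\frac{\Delta_n}2\le\sigma_n^2+\frac{2\sigma_n^2}{\Delta_n}\le\sigma_n^2+2\int_{y_{n-1}}^{y_n}\frac{dr}{H'},$$
where the last step is Cauchy–Schwarz. By (13), $\mathbb E_0\tau_{R_k}\le(1+o(1))T_f(R_k)$. Fatou's lemma gives
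$$\mathbb E_0\Big[\liminf_{R\to\infty}\tau_R/T_f(R)\Big]\le1.$$
Together with (2), this shows that the lower limit equals $1$ almost surely. Theorem B is proved. ∎
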